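\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}[prop]{Theorem}
\newtheorem{lem}[prop]{Lemma}

\theoremstyle{definition}
\newtheorem{defn}[prop]{Definition}
\newtheorem{rem}[prop]{Remark}

\def\co{\colon\thinspace}

\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\rmd}{\mathrm{d}}
\newcommand{\rme}{\mathrm{e}}
\newcommand{\rmi}{\mathrm{i}}
\newcommand{\bfe}{\mathbf{e}}
\newcommand{\frakR}{\mathfrak{R}}
\newcommand{\calG}{\mathcal{G}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\muCZ}{\mu_{\mathrm{CZ}}}

\DeclareMathOperator{\Int}{Int}

\begin{document}

\title[Pseudorotations and perturbed ellipsoids]{Pseudorotations of the
$2$-disc\\and perturbed ellipsoids}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of the theorem of Albers--Geiges--Zehmisch
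that every Fayad--Katok pseudorotation of the $2$-disc is the return map
of a dynamically convex Reeb flow on the standard contact $3$-sphere.
The contact form is written down directly: it is that of an ellipsoid,
plus a $1$-form vanishing to infinite order along one periodic orbit.
\end{abstract}

\maketitle

\section{Introduction}
Let $R$ be a vector field without zeros on a closed $3$-manifold.
A compact embedded surface $\Sigma$ is called a \emph{global surface of
section} for $R$ if
\begin{itemize}
\item[(i)] $\partial\Sigma$ is a union of periodic orbits;
\item[(ii)] all other orbits cross $\Int(\Sigma)$ in both the past and the
future, and they only ever do so transversely.
\end{itemize}
Following the flow from $\Int(\Sigma)$ until it first comes back
defines the \emph{return map}. When $R$ is the Reeb vector field of a contact
form~$\alpha$, this map preserves the area form induced by~$\rmd\alpha$.

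The notion goes back to Poincar\'e. Hofer, Wysocki and Zehnder~\cite{hwz98}
found disc-like surfaces of section for the Reeb flows on $S^3$ that are
\emph{dynamically convex}, which means that every periodic orbit, simple or
not, has Conley--Zehnder index at least~$3$. It is natural to ask which disc
maps arise from such flows, in particular among the maps with as few periodic
points as possible.

\begin{defn}
An area-preserving diffeomorphism of the closed unit disc $D^2\subset\C$
whose only periodic point is the origin is called an
\emph{irrational pseudorotation}.
\end{defn}

Set $\frakR_a(z):=\rme^{2\pi\rmi a}z$. Fayad and
Katok~\cite[Section~3]{faka04} constructed ergodic irrational
pseudorotations as $C^{\infty}$-limits
\begin{equation}
\label{eqn:limit}
\psi=\lim_{\nu\rightarrow\infty}
\varphi_{\nu}\circ\frakR_{a_{\nu}}\circ\varphi_{\nu}^{-1},
\qquad a_{\nu}\rightarrow a\in\R,
\end{equation}
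where each $\varphi_{\nu}$ is an area-preserving diffeomorphism of $D^2$ that
equals the identity on some neighbourhood, depending on~$\nu$,
of~$\partial D^2$. Our purpose is to give a new proof of the following result
of Albers, Geiges and Zehmisch \cite[Theorem~1.2]{agz}.

\begin{thm}
\label{thm:main}
Let $\psi$ be a Fayad--Katok pseudorotation or, more generally, any
diffeomorphism of $D^2$ of the form~\eqref{eqn:limit}. Then the standard
contact structure on $S^3$ admits a dynamically convex contact form
with a disc-like global surface of section whose return map
is~$\psi|_{\Int(D^2)}$.
\end{thm}

As in~\cite{agz}, the surface of section is a smooth closed disc, identified
with $D^2$ by a homeomorphism that is a diffeomorphism on the interior and
pulls $\rmd\alpha$ back to the standard area form. We need no assumption on
the number~$a$ or on the periodic points of~$\psi$.

The proof in~\cite{agz} starts with a contact cut, which deals with maps that
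are rotations near the boundary. The theorems of Munkres--Smale and Moser
are then used to retract the group of compactly supported area-preserving
diffeomorphisms of the disc to a point, so that Hamiltonians can be chosen
coherently for all terms of the sequence~\eqref{eqn:limit}. Finally, the
limit of the corresponding contact forms is shown to extend over the binding.

The argument below needs no cut, no Hamiltonian, no information
about the topology of diffeomorphism groups, and no limit of contact forms.
It rests on two observations. First, any isotopy from the identity to
$\frakR_{-a}\circ\psi$ that is trivial to infinite order along $\partial D^2$,
area-preserving or not, yields a $1$-form that can simply be added to the
contact form of a long ellipsoid. Second, a single term of the
sequence~\eqref{eqn:limit} provides such an isotopy by an explicit formula.
Besides calculus, we use only Gray stability and the definition of the
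Conley--Zehnder index.

\begin{rem}
Several ingredients are borrowed. The interpolation
\eqref{eqn:eta} is the usual way of putting a contact form on a mapping torus,
due to Thurston--Winkelnkemper~\cite{thwi75} and, in this form, to Giroux;
see \cite[Section~7.3]{geig08}. Maps that are rotations \emph{near}
$\partial D^2$ were lifted to $S^3$ via their mapping tori by
Hutchings \cite[Proposition~2.1]{hutc16} and by
Abbondandolo--Bramham--Hryniewicz--Salom\~ao \cite[Section~3.1]{abhs18a};
see Edtmair~\cite{edtm24} for a Hamiltonian version in~$\C^2$.
The comparison of indices on the disc and on the sphere follows the idea of
\cite[Section~3]{abhs18b}. Adding full turns to the rotation, and
extending over the binding by flatness, both occur in~\cite{agz}.
For the converse problem of extending a given return map to the boundary
see~\cite{lisa26}.
\end{rem}

The isotopy is found in Section~\ref{section:isotopy}, and the contact form
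in Section~\ref{section:form}. Dynamical convexity is verified in
Section~\ref{section:convex}.

\section{An isotopy of the disc}
\label{section:isotopy}
Let $\calG$ be the group of smooth diffeomorphisms of $\C$ that fix every
point $z$ with $|z|\geq 1$. Its elements preserve $D^2$ and the orientation.
For $\psi$ as in~\eqref{eqn:limit}, put $g:=\frakR_{-a}\circ\psi$ on~$D^2$,
and extend $g$ and the $\varphi_{\nu}$ to $\C$ by the identity.

\begin{lem}
\label{lem:isotopy}
The map $g$ lies in~$\calG$, and there is a smooth path $(g_t)_{t\in[0,1]}$
in $\calG$ with $g_0=\id$ and $g_1=g$.
\end{lem}

\begin{proof}
The commutators
\[ k_{\nu,t}:=\frakR_{-ta_{\nu}}\circ\varphi_{\nu}\circ
\frakR_{ta_{\nu}}\circ\varphi_{\nu}^{-1},\qquad t\in[0,1],\]
form a path in $\calG$ starting at the identity. The end points $k_{\nu,1}$
equal the identity near $\partial D^2$, and they converge to $g$ in
$C^{\infty}(D^2)$. So $g$ has the $\infty$-jet of the identity
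along~$\partial D^2$, which gives $g\in\calG$.

The differential of $h_{\nu}:=g\circ k_{\nu,1}^{-1}\in\calG$ at
$k_{\nu,1}(z)$ is $Dg(z)\,Dk_{\nu,1}(z)^{-1}$, and this tends uniformly to the
unit matrix~$I$. Fix one $\nu$ with $\sup\|Dh_{\nu}-I\|<1$. For $t\in[0,1]$,
the map $\id+t(h_{\nu}-\id)$ differs from the identity by a contraction.
It is therefore a diffeomorphism of~$\C$, and it lies in~$\calG$. Now take
\[ g_t:=\bigl(\id+t(h_{\nu}-\id)\bigr)\circ k_{\nu,t}.\qedhere\]
\end{proof}

\section{The contact form}
\label{section:form}
We describe the ellipsoid in coordinates that straighten its Reeb flow, and
then insert the map $g$ into this flow box.

\subsection{The ellipsoid}
On $\C$ we use the forms $\lambda:=x\,\rmd y-y\,\rmd x=r^2\,\rmd\theta$
and $\omega:=\rmd\lambda$. Write $(w,z)$ for the points of the unit sphere
$S^3\subset\C^2$, and $\lambda_w,\lambda_z$ for the pull-backs of $\lambda$
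under the two projections. For $c>0$,
\[ \alpha_c:=c\,\lambda_w+\lambda_z\]
is the contact form of the ellipsoid $\{|w|^2/c+|z|^2=1\}$, transferred
to~$S^3$. Its Reeb flow is
$(w,z)\mapsto(\rme^{\rmi\tau/c}w,\rme^{\rmi\tau}z)$, and $\ker\alpha_1$ is
the standard contact structure.

The complement of the \emph{binding} $B:=\{w=0\}$ is foliated by the
\emph{pages} $\{\arg w=\mathrm{const.}\}$. The closure
$\Sigma:=\{w\in[0,1]\}$ of one page is a smooth hemisphere with boundary~$B$.
We parametrise it by
\[ \iota\co D^2\longrightarrow\Sigma,\qquad
\iota(z):=\bigl(\sqrt{1-|z|^2},z\bigr).\]
On $V:=[0,2\pi]\times\Int(D^2)$ define
\[ P\co V\longrightarrow S^3\setminus B,\qquad
P(s,z):=\bigl(\sqrt{1-|z|^2}\,\rme^{\rmi s},\rme^{\rmi cs}z\bigr).\]
This map sends $(0,2\pi)\times\Int(D^2)$ diffeomorphically onto
$S^3\setminus\Sigma$, and at the two ends we have
$P(0,z)=\iota(z)$ and $P(2\pi,z)=\iota(\frakR_cz)$. Moreover,
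\begin{equation}
\label{eqn:P}
P^*\alpha_c=c(1-r^2)\,\rmd s+r^2(\rmd\theta+c\,\rmd s)=c\,\rmd s+\lambda.
\end{equation}

\subsection{The perturbation}
Since $g$ preserves~$\omega$, the $1$-form $g^*\lambda-\lambda$ on $\C$ is
closed. It vanishes on the connected set $\{|z|\geq 1\}$, so it has a
primitive $\sigma$ that vanishes there, too. Choose a smooth function
$\beta\co\R\rightarrow[0,1]$ with $\beta(s)=0$ for $s\leq 1$ and $\beta(s)=1$
for $s\geq 5$. Then
\[ \Gamma(s,z):=\bigl(s,g_{\beta(s)}(z)\bigr)\]
is an orientation-preserving diffeomorphism of $\R\times\C$, and we define a
$1$-form $\eta$ on $\R\times\C$ by
\begin{equation}
\label{eqn:eta}
\Gamma^*(\lambda+\eta)=\lambda+\rmd(\beta\sigma).
\end{equation}
Where $s<1$ or $|z|>1$, we have $\Gamma=\id$ and $\beta\sigma=0$. Where $s>5$,
we have $\Gamma^*\lambda=g^*\lambda=\lambda+\rmd(\beta\sigma)$. Thus $\eta$ is
supported in $[1,5]\times D^2$. Note that $\eta$ does not depend on~$c$.

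Let $\eta_c$ be the $1$-form on $S^3$ that equals $(P^{-1})^*\eta$ on
$S^3\setminus\Sigma$ and zero at the points of~$\Sigma$.

\begin{lem}
\label{lem:flat}
The form $\eta_c$ is smooth, and it vanishes to infinite order along~$B$.
\end{lem}

\begin{proof}
Since $\eta_c=0$ near $\Int(\Sigma)$, only $B$ needs attention. Near $B$ we use
the coordinates $(w,\arg z)$. The map $P^{-1}$ sends $(w,z)$ to
$(s,\rme^{-\rmi cs}z)$ with $s=\arg w$, so its derivatives of order $k$
are $O(|w|^{-k})$. The coefficients of $\eta$ are smooth and vanish for
$|z|\geq 1$. By Taylor's theorem, they and all their derivatives are
$O\bigl((1-|z|^2)^m\bigr)$ for every~$m$. As $1-|z|^2=|w|^2$ on~$S^3$, the chain
rule shows that, off~$B$, every derivative of every coefficient of $\eta_c$ is
$O(|w|^m)$ for every~$m$.

A function that is zero on $B$ and $O(|w|^2)$ nearby is differentiable
along~$B$, with differential zero. Apply this successively to the coefficients
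of $\eta_c$ and their derivatives.
\end{proof}

\subsection{The contact condition}
For $t\in[0,1]$ set
\[ \alpha^t:=\alpha_c+t\eta_c,\qquad\text{and let}\qquad\alpha:=\alpha^1.\]

\begin{lem}
\label{lem:contact}
Each $\rmd\alpha^t$ is an area form on the pages, positive with respect to the
coordinate~$z$. If $c$ is sufficiently large, each $\alpha^t$ is a
contact form.
\end{lem}

\begin{proof}
By \eqref{eqn:P} we have $P^*\alpha^t=c\,\rmd s+\lambda+t\eta$, with
differential $\omega_t:=\omega+t\,\rmd\eta$. From \eqref{eqn:eta} we get
$\Gamma^*(\rmd s\wedge\omega_1)=\rmd s\wedge\omega$. Hence
$\rmd s\wedge\omega_1$ is a positive volume form on $\R\times\C$, and so is the
convex combination
\[ \rmd s\wedge\omega_t=(1-t)\,\rmd s\wedge\omega+t\,\rmd s\wedge\omega_1.\]
This proves the first claim. In
\[ P^*(\alpha^t\wedge\rmd\alpha^t)=c\,\rmd s\wedge\omega_t+
(\lambda+t\eta)\wedge\omega_t,\]
the last term is independent of~$c$. By compactness of
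$[0,1]\times[0,2\pi]\times D^2$, the sum is positive for all $t$ once $c$ is
large. Along $B$ we have
$\alpha^t\wedge\rmd\alpha^t=\alpha_c\wedge\rmd\alpha_c$
by Lemma~\ref{lem:flat}.
\end{proof}

From now on, $c$ is a large number with $c-a\in\Z$. The two families
$\alpha^t$ and $\alpha_{1+t(c-1)}$ join $\alpha$ to $\alpha_1$ through contact
forms. By Gray stability \cite[Theorem~2.2.2]{geig08}, a smooth family of
contact structures on a closed manifold is induced by an isotopy. So
$\ker\alpha$ becomes the standard contact structure after a
diffeomorphism of~$S^3$.

\subsection{The return map}
By Lemma~\ref{lem:flat}, the circle $B$ is a Reeb orbit of~$\alpha$, with the
same linearised flow as for~$\alpha_c$. On its complement we use the
parametrisation $Q:=P\circ\Gamma|_V$. Equations \eqref{eqn:P} and
\eqref{eqn:eta} give
\[ Q^*\alpha=c\,\rmd s+\lambda+\rmd(\beta\sigma),\qquad
Q^*\rmd\alpha=\omega.\]
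The Reeb vector field of $Q^*\alpha$ is therefore
$\partial_s/(c+\beta'\sigma)$. The denominator is positive, because
$(c+\beta'\sigma)\,\rmd s\wedge\omega=Q^*(\alpha\wedge\rmd\alpha)$ is.
So the arcs
\begin{equation}
\label{eqn:arc}
s\longmapsto Q(s,z),\qquad s\in[0,2\pi],
\end{equation}
are pieces of Reeb orbits, traversed in time $2\pi c+\sigma(z)$. They fill
$S^3\setminus B$, they are transverse to the pages, and they meet $\Sigma$
exactly in their end points
\[ Q(0,z)=\iota(z)\qquad\text{and}\qquad
Q(2\pi,z)=\iota\bigl(\frakR_c\circ g(z)\bigr)=\iota\bigl(\psi(z)\bigr).\]
Hence $\Sigma$ is a global surface of section, $\iota^*\rmd\alpha=\omega$ on
$\Int(D^2)$, and $\iota$ identifies the return map with $\psi|_{\Int(D^2)}$.

\section{Dynamical convexity}
\label{section:convex}
It remains to show that $\alpha$ is dynamically convex for large~$c$.

\subsection{Framings}
Write $R^t$ for the Reeb vector field of $\alpha^t$, and
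$N^t:=TS^3/\langle R^t\rangle$ for its normal bundle, oriented by
$\rmd\alpha^t$. Every plane field transverse to~$R^t$, for instance
$\ker\alpha^t$, is canonically isomorphic to~$N^t$. The linearised flow on
$N^t$ is not affected by a change of time parametrisation. We compare two
positive framings of~$N^t$.

By Lemma~\ref{lem:contact}, the pages are transverse to~$R^t$, and the
coordinate $z=x+\rmi y$ on them defines a positive framing
$(\partial_x,\partial_y)$ of $N^t$ over $S^3\setminus B$. We call this the
\emph{page framing}.

The form $\rmd\alpha_c$ is positive on complex lines. So the complex tangent
lines of $S^3$ are transverse to $R^0$, and $(\bfe,\rmi\bfe)$ with
$\bfe:=(-\overline{z},\overline{w})$ is a positive framing of~$N^0$. The $N^t$
form a vector bundle over $[0,1]\times S^3$, so this framing extends to
a continuous family of \emph{global framings} of the~$N^t$.

\begin{lem}
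\label{lem:framing}
Along a loop in $S^3\setminus B$ on which $w$ has winding number~$n$, the page
framing of $N^1$ makes $n$ twists relative to the global one. Along $B$, the
global framing of $N^1$ is homotopic to $(\bfe,\rmi\bfe)$.
\end{lem}

\begin{proof}
The number of twists does not change when we vary $t$ or deform the loop in
$S^3\setminus B$. So we may take $t=0$ and the $n$-fold cover of the circle
$\{z=0\}$. There we have $\partial_x=(0,1)=w\bfe$, which makes $n$ twists.
The second claim holds because $N^t|_B$ does not depend on~$t$.
\end{proof}

\subsection{Conley--Zehnder indices}
We recall the definition from \cite[Section~3]{hwz98}, in the formulation of
\cite[Section~2.2]{abhs18b}. Fix a periodic orbit and a positive framing of the
normal bundle along it. (Rescaling makes the framing symplectic without
changing any angles.) The total angles through which the linearised flow
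turns the non-zero vectors, divided by~$2\pi$, fill a compact interval $J$
of length less than~$1/2$. The index is $2k$ if $k\in J-\delta$, and $2k+1$ if
$J-\delta\subset(k,k+1)$, where $k\in\Z$ and $\delta>0$ is sufficiently small.
We use two standard properties:
\begin{itemize}
\item[(a)] If every vector turns through more than $2\pi k$, the index
is at least $2k+1$.
\item[(b)] If one framing makes $n$ twists relative to a second, the index in
the second framing is the index in the first plus~$2n$.
\end{itemize}
The index $\muCZ$ in the definition of dynamical convexity refers to a
global framing, which on $S^3$ is unique up to homotopy.

\begin{prop}
\label{prop:convex}
If $c$ is sufficiently large, then $\muCZ\geq 3$ for every periodic Reeb orbit
of~$\alpha$.
\end{prop}

\begin{proof}
Along the binding $\tau\mapsto(0,\rme^{\rmi\tau})$, the solutions of the
linearised flow are those of the ellipsoid, namely
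\[ (\rme^{\rmi\tau/c}v,0)=-v\,\rme^{\rmi\tau(1+1/c)}\,\bfe,\qquad v\in\C.\]
On the $n$-fold cover of~$B$, they turn through $2\pi n(1+1/c)>2\pi$ relative
to $(\bfe,\rmi\bfe)$. So $\muCZ\geq 3$ by (a), (b) and
Lemma~\ref{lem:framing}.

Any other periodic orbit consists of $n\geq 1$ arcs~\eqref{eqn:arc}, and $w$
has winding number $n$ on it. The second component of $Q(s,z)$ is
$\rme^{\rmi cs}g_{\beta(s)}(z)$, so in the page framing the linearised flow
along such an arc is
\[ v\longmapsto\rme^{\rmi cs}\,Dg_{\beta(s)}(z)\,v,\qquad s\in[0,2\pi].\]
The total angle through which $Dg_{\beta(s)}(z)\,v$ turns is a continuous
function of $(z,v)\in D^2\times S^1$. It is thus bounded below by a constant
$-M$ independent of~$c$. If $2\pi c>M$, every vector turns through a positive
angle along every arc. Then the index in the page framing is at least $1$
by~(a), and $\muCZ\geq 1+2n\geq 3$ by (b) and Lemma~\ref{lem:framing}.
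\end{proof}

Together with Section~\ref{section:form}, this proves Theorem~\ref{thm:main}.

\begin{rem}
In the Fayad--Katok examples, $a$ is irrational and the $\varphi_{\nu}$ are the
identity near the origin as well. The formulae in Lemma~\ref{lem:isotopy} then
give $g_t(0)=0$ and $Dg_t(0)=I$. The simple periodic orbits are $B$ and
$C:=\{z=0\}$, and the proof above yields
\[ \muCZ(B)=2\lfloor 1+1/c\rfloor+1,\qquad
\muCZ(C)=2\lfloor 1+c\rfloor+1,\]
in agreement with \cite[Proposition~5.1]{agz}.
\end{rem}

\begin{rem}
All we have used about $\psi$ is that it preserves area and that
Lemma~\ref{lem:isotopy} holds. If one is willing to quote Smale's
theorem~\cite{smal59}, that lemma holds for every $g\in\calG$. Indeed,
the Alexander rescaling $z\mapsto t\,g(z/t)$, $t\in[1/2,1]$, joins $g$ within
$\calG$ to a map supported in $\Int(D^2)$, and by Smale any such map
is smoothly isotopic to the identity through diffeomorphisms supported
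in $\Int(D^2)$. So Theorem~\ref{thm:main} is true for every area-preserving
diffeomorphism with the $\infty$-jet of a rotation along~$\partial D^2$.
\end{rem}

\begin{rem}
The estimate in Lemma~\ref{lem:flat} also gives the Hamiltonian criterion
\cite[Theorem~4.12]{agz}, here with the same reasoning as there.
Let $H_s$, $s\in\R/2\pi\Z$, be a Hamiltonian on $D^2$, equal to $h\in\N$ on
$\partial D^2$, that satisfies the contact condition $r\,\partial_rH_s<2H_s$
of that paper. The Reeb vector field of $H_s\,\rmd s+\lambda$ is a positive
multiple of $\partial_s+X_s$, where $\omega(X_s,\,\cdot\,)=\rmd H_s$.
For $c=h$, the map $P$ identifies $\R/2\pi\Z\times\Int(D^2)$ with
$S^3\setminus B$. In the coordinates $b=\arg z$ and
$\rho\rme^{\rmi\vartheta}=w/\sqrt{1+|z|}$ near~$B$, the form becomes
\[ (1-\rho^2)^2\,\rmd b+f\rho^2\,\rmd\vartheta,\qquad
f:=(H_s-hr^2)/\rho^2.\]
The hypothesis of the criterion is that $f$, as a smooth function of
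$(b,\rho,\vartheta)$, has the same $\infty$-jet along $\rho=0$ as some
smooth function $f_0$ of $(b,\rho\rme^{\rmi\vartheta})$. Then all Cartesian
derivatives of $f-f_0$ are $O(\rho^m)$ for every~$m$, so $f$ is smooth
on a neighbourhood of~$B$. Since $f=2h-\partial_rH_s>0$ along~$B$, the form
extends to a contact form on $S^3$ with $B$ as a Reeb orbit. Its return map on
$\Sigma$ is the time $2\pi$ map of~$X_s$.
\end{rem}

\end{document}
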